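\documentclass[reqno]{amsart}
\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\para}[1]{\smallskip\noindent\textbf{#1.}\ }
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Var}{Var}
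\DeclareMathOperator{\KL}{KL}
\allowdisplaybreaks

\begin{document}

\title[Global selection of strategically stable sets]
{The global selection of strategically stable sets\\ by bandit exponential weights in games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 91A26, 91A10; secondary 62L20, 68Q32.}
\keywords{Regularized learning; EXP3; closedness under better replies; sink equilibria; weakly acyclic games.}

\begin{abstract}
Under regularized learning, a face of the strategy space is stable and attracting exactly when it is closed under better replies. This equivalence is local: it does not say that play ever approaches such a set. We prove a global theorem for the standard bandit algorithm. Let every player run EXP3 with importance-weighted losses, no explicit exploration, and a slowly vanishing step-size. Then, \emph{in every finite game and from every initial condition, the limit set of play almost surely contains a sink equilibrium}, that is, a minimal set of action profiles that is closed under better replies. The limit set also lies in every attractor of the replicator dynamics that it meets. As a consequence, EXP3 converges almost surely to a strict Nash equilibrium in every weakly acyclic game, and hence in almost all many-player games that have a pure equilibrium. Exponential weights with exact feedback, or with the usual explicit exploration, fails to do so already in a $2\times2\times2$ game. The selection is due to the heavy tails of the importance-weighted estimator.
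\end{abstract}

\maketitle

\section{Introduction}

A theory of learning in games should say where repeated play ends up. For no-regret learning, the classical answer is that empirical frequencies approach the set of coarse correlated equilibria. Such equilibria may be supported on strictly dominated strategies \cite{VZ13}, and they say little about the strategies in use at any given time. For regularized methods such as exponential weights, a sharper answer is available near stable sets. The stable and attracting points are the strict Nash equilibria \cite{GVM21}. Boone and Mertikopoulos \cite{BM23} extended this to faces: a product of pure strategies spans a stable and attracting set if and only if it is \emph{closed under better replies} (club), a notion due to Ritzberger and Weibull \cite{RW95}.

These results concern players who start near a strategically stable set. They do not say that anyone gets there. The guarantee of \cite{BM23} that does hold from every initial condition, called resilience, is too weak to exclude dominated strategies, as its authors point out. This leaves the following question:
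\begin{center}
\itshape
Does any regularized learning algorithm find a set that is closed under better replies,\\
in every game and from every initial condition?
\end{center}

There is a good reason to expect a negative answer. Regularized methods respond to cumulative payoffs, so they can ignore forever a deviation that is profitable at recurring moments but unprofitable on average. Fictitious play cycles in this way in some coordination games \cite{FY98}, and Theorem~\ref{thm:trap} below shows that exponential weights can be trapped in a $2\times2\times2$ game.

\para{Our contributions in the context of related work}
We show that the answer is nevertheless positive, and that no new algorithm is needed. Our main result, Theorem~\ref{thm:main}, concerns the textbook form of EXP3 \cite{ACFS02,BCB12}, which uses importance-weighted losses and no explicit exploration. If its step-size vanishes slowly enough, then, in every finite game and from every initial condition,
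\begin{center}
\itshape
the limit set of play almost surely contains a minimal club set of action profiles.
\end{center}
Step-sizes $\gamma_n\propto n^{-p}$ qualify when $p>0$ is small in terms of the number of actions and the payoff normalization. A single subpolynomial step-size works for all games at once. No genericity assumption is made.

Minimal club sets are known as \emph{sink equilibria} \cite{GMV05}. Papadimitriou and Piliouras \cite{PP19} proposed them as a combinatorial description of the outcomes of learning. Biggar and Shames \cite{BS23} proved that every attractor of the replicator dynamics contains one, and later work has studied when a sink equilibrium spans an attractor \cite{BS24,BP25,BP26,ALM26}. That line of work concerns attractors, and trajectories need not converge to attractors: an open set of them can stay away from all sink equilibria. Hakim et al.~\cite{HMPP24} compute limit distributions over sink equilibria for a specially designed noisy dynamics. Theorem~\ref{thm:main} shows that an existing no-regret algorithm reaches them unaided.

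The theorem also gives convergence to equilibrium. A game is \emph{weakly acyclic} if some path of better replies leads from each profile to a strict equilibrium \cite{You93}. We show that \emph{EXP3 converges almost surely to a strict Nash equilibrium in every weakly acyclic game}. Global convergence of exponential weights is known in potential games \cite{KPT09,HCM17}, which are very rare. Weakly acyclic games, by contrast, make up almost all many-player games that have a pure equilibrium \cite{JSST23}. Learning in such games has so far relied on rules built for the purpose, with inertia, finite or fading memory, or explicit search phases \cite{You93,MAS07,MYAS09,FY06}.

Noise is known to push learning toward pure strategies. Bailey, Nagarajan and Piliouras \cite{BNP21} showed this for stochastic multiplicative weights in zero-sum games. Closest to our work, Cauvin, Legacci and Mertikopoulos \cite{CLM25} showed, in general games and for continuous-time dynamics with Brownian payoff shocks, that each player returns infinitely often near some pure strategy. They also proved the local equivalence with club faces in that model. Neither result places a set closed under better replies inside the limit set, and Theorem~\ref{thm:trap} shows that moderate noise cannot do so. We use the heavy tails of importance weighting instead. These are usually treated as a defect, which explicit exploration is meant to remove \cite[Chapters~11--12]{LS20}.

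\section{Preliminaries}\label{sec:prelims}

A finite game has players $i=1,\dots,N$, finite action sets $\A_i$, and payoff functions $u_i\colon\A\to\R$, where $\A=\prod_i\A_i$. We regard the action sets as disjoint, so that each action has a unique owner, and we write $K=\sum_i|\A_i|$. Actions are denoted by $\alpha,\beta$ and action profiles by $a$. For a mixed profile $x\in\X=\prod_i\Delta(\A_i)$, the probability of an action $\beta$ is $x_\beta$, and that of a profile is $x_a=\prod_ix_{a_i}$. Payoffs extend multilinearly to $\X$, and profiles are identified with the vertices of $\X$.

We work with the \emph{losses} $\ell_i=-u_i$ and assume that
\begin{equation}\label{eq:norm}
\lambda\le\ell_i(a)\le1\qquad\text{for some $\lambda>0$, all $i$ and all $a\in\A$.}
\end{equation}
Every game takes this form after an increasing affine change of each player's payoffs, which does not affect better replies.

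\begin{definition}
The \emph{preference graph} has vertex set $\A$ and an arc $a\to(\beta;a_{-i})$ whenever $\beta\in\A_i\setminus\{a_i\}$ and $u_i(\beta;a_{-i})\ge u_i(a)$. A nonempty set $\HH\subseteq\A$ is \emph{club} if no arc leaves it. A minimal club set is a \emph{sink equilibrium}.
\end{definition}

Sink equilibria are the sink strongly connected components of the graph, so one can be reached from every profile. The singletons among them are the strict Nash equilibria. We call the game \emph{weakly acyclic} if all its sink equilibria are singletons. For games without ties, this is the usual better-reply notion. The \emph{span} of $\HH$ is $\spn\HH=\{x\in\X:x_a=0\text{ for all }a\notin\HH\}$. The sets studied in \cite{RW95,BM23} are the spans of \emph{product} club sets $\prod_i\C_i$.

The replicator dynamics are
\begin{equation}\label{eq:RD}\tag{RD}
\dot x_\beta=f_\beta(x):=x_\beta\,[u_i(\beta;x_{-i})-u_i(x)],\qquad\beta\in\A_i .
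\end{equation}
An \emph{attractor} is a nonempty compact invariant set that attracts one of its neighborhoods uniformly. A nonempty compact invariant set is \emph{internally chain transitive} if the flow restricted to it has no proper attractor. We use two known facts. The span of a product club set, and in particular a strict equilibrium, is an attractor \cite{RW95}. Every attractor contains a sink equilibrium \cite{BS23}.

\section{Exponential weights with bandit feedback}\label{sec:learning}

\subsection{The algorithm}
At round $n=1,2,\dots$, the players independently draw a profile $a_n$ from the mixed profile $X_n$. Player $i$ observes only her own loss $\ell_i(a_n)$. She keeps a score for each $\beta\in\A_i$ and sets
\begin{equation}\label{eq:EXP3}\tag{EXP3}
\hat\ell_{\beta,n}=\frac{\one\{a_{i,n}=\beta\}}{X_{\beta,n}}\,\ell_i(a_n),
\qquad
Y_{n+1}=\rho_n(Y_n-\gamma_n\hat\ell_n),
\qquad
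X_{\beta,n}=\frac{e^{Y_{\beta,n}}}{\sum_{\alpha\in\A_i}e^{Y_{\alpha,n}}}.
\end{equation}
The initial scores $Y_1$ are arbitrary, and $\F_n$ denotes the history before the draw at round $n$. We allow both common forms of the algorithm.
\begin{itemize}
\item With $\rho_n=1$, this is the entropic bandit method of \cite{BM23} with its exploration parameter set to zero.
\item With $\rho_n=\gamma_{n+1}/\gamma_n$ and $Y_1=0$, this is the anytime algorithm of \cite[Section~3.1]{BCB12}. Its pseudo-regret against arbitrary opponents is $O(1/\gamma_n+\sum_{k\le n}\gamma_k)$.
\end{itemize}
Our object of study is the \emph{limit set} $\LL$, the set of all limit points of $X_n$.

\subsection{The step-size}
For a constant $p_0>0$ to be specified, we consider step-sizes such that
\begin{enumerate}[(S1)]
\item $\gamma_n$ is nonincreasing and $n\gamma_n$ is nondecreasing;
\item $\gamma_n\log n\to0$;
\item $\gamma_n\ge n^{-p_0}$ for all large $n$.
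\end{enumerate}
These conditions hold for $\gamma_n\propto n^{-p}$ with $0<p<p_0$. The choice $\gamma_n\propto1/\log^2(n+8)$ satisfies them for every $p_0$. In both cases the pseudo-regret bound above is $o(n)$.

\subsection{The depth of an action}
We call $W_{\beta,n}=-\log X_{\beta,n}$ the \emph{depth} of $\beta$. When an action of probability $x$ is drawn, its depth grows by roughly $\gamma_n/x$. This is a small step if $x\gg\gamma_n$ and a very large one if $x\ll\gamma_n$. While an action is not drawn, its depth falls by an amount of order $\gamma_n$ per round, however badly it has performed, because the other actions accumulate losses. Informally, a rare action disappears for a heavy-tailed length of time and is then tried again against the \emph{current} play of the opponents.

\section{First results: traps that are not strategically stable}\label{sec:trap}

We first show what can go wrong.

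\begin{example}\label{ex:trap}
Three players choose actions in $\{0,1\}$, and $x_i$ denotes the probability of action $1$. The payoffs are $u_i(a)=-3/4+a_id_i(a)/6$, where
\[
d_1=(1-x_3)(2x_2-1)+x_3,\qquad
d_2=(1-x_3)(1-2x_1)+x_3,\qquad
d_3=x_1+x_2-\tfrac32 .
\]
If $a_3=0$, players 1 and 2 play Matching Pennies. Player 3 prefers action $1$ only at the corner $a_1=a_2=1$ of their cycle. If $a_3=1$, players 1 and 2 both prefer action $1$. The game has no ties, and its only sink equilibrium is the strict equilibrium $a^*=(1,1,1)$. In particular, it is weakly acyclic.
\end{example}

Write $v(x)$ for the vector of payoffs $u_i(\beta;x_{-i})$.

\begin{theorem}\label{thm:trap}
In the game of Example~\ref{ex:trap}, let $\gamma_n\propto n^{-p}$ with $p\in(0,1]$.
\begin{enumerate}[(a)]
\item Run exponential weights with $Y_{n+1}=Y_n+\gamma_n[v(X_n)+U_n+b_n]$. Here $U_n$ is a martingale difference, and $\|U_n\|\le Cn^{p_\sigma}$, $\|b_n\|\le Cn^{-p_b}$ for constants $C$, $0\le p_\sigma<p/2$ and $p_b>0$. For every $\eps>0$, there is a nonempty open set of initial scores from which $x_3\to0$ with probability at least $1-\eps$.
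\item Run \eqref{eq:EXP3} with $\rho_n=1$ and $p>1/2$. From every initial condition, $a^*\notin\LL$ with positive probability.
\end{enumerate}
\end{theorem}

Part (a) covers the parameter range of the resilience theorem of \cite{BM23}. It includes exact feedback, the optimistic variant, and bandit feedback with explicit exploration of order $n^{-q}$ for $0<q<p/2$. Slowing down the step-size does not help these methods. Part (b) shows that removing exploration does not suffice either, so some condition like (S3) is needed.

\begin{proof}[Proof sketch]
For (a), the function $\log\frac{x_3}{(1-x_3)x_1(1-x_2)}$ has a uniformly negative drift while $x_3$ is small, and the errors are of lower order. For (b), the equilibrium $(\frac12,\frac12,0)$ has a local Lyapunov function and the noise is square summable. The details are in Appendix~\ref{app:trap}.
\end{proof}

\section{A global selection theorem for sets closed under better replies}\label{sec:main}

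Without exploration and with a slow step-size, no such trap exists in any game.

\begin{theorem}\label{thm:main}
For all $K$ and $\lambda$ there is $p_0>0$ with the following property. Take any game with at most $K$ actions in total that satisfies \eqref{eq:norm}. Run either form of \eqref{eq:EXP3} from any initial condition, with a step-size that satisfies \textup{(S1)--(S3)}. Then:
\begin{enumerate}[(a)]
\item With probability $1$, the limit set $\LL$ contains a sink equilibrium.
\item With probability $1$, $\LL$ is internally chain transitive for \eqref{eq:RD}, and it is contained in every attractor that it meets.
\item Each attractor of \eqref{eq:RD} contains $\LL$ with positive probability.
\end{enumerate}
\end{theorem}

Part (a) is the main point, while (b) and (c) follow from standard stochastic approximation theory. Together, they confine the outcome from both sides. The corollaries below are stated under the assumptions of the theorem.

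\begin{corollary}\label{cor:club}
With probability $1$ there is a sink equilibrium $\HH$ such that
\[
\HH\subseteq\LL\subseteq\spn\overline\HH,
\]
where $\overline\HH$ is the smallest product club set containing $\HH$. If every sink equilibrium spans an attractor, then $\overline\HH$ may be replaced by $\HH$, and each sink equilibrium is selected with positive probability.
\end{corollary}

The last hypothesis holds if all sink equilibria are product sets. In that case, Corollary~\ref{cor:club} is the global form of the equivalence in \cite{BM23}: play converges almost surely to a minimal club face. Other sufficient conditions are given in \cite{BS24,BP25,BP26,ALM26}.

\begin{corollary}\label{cor:nash}
In a weakly acyclic game, $X_n$ converges to a strict Nash equilibrium with probability $1$. In an arbitrary game, almost surely, $X_n$ either converges to a strict Nash equilibrium or does not converge.
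\end{corollary}

Among games without ties, this covers ordinal potential games, supermodular games \cite{FM01}, and singleton congestion games with player-specific payoffs \cite{Mil96}. It also covers most large games.

\begin{corollary}\label{cor:large}
Fix $k\ge2$ and let $\gamma_n\propto1/\log^2(n+8)$. Consider the $N$-player ordinal games with $k$ actions per player that have no ties and at least one pure Nash equilibrium. There is $c>0$ such that, for large $N$, a fraction at least $1-e^{-cN}$ of them have the following property. For every representation by losses in $(0,1]$ and every initial condition, \eqref{eq:EXP3} converges almost surely to a pure Nash equilibrium.
\end{corollary}

\begin{proof}[Proof sketch]
Write $\gamma$ for the current step-size. We show that, from any state of moderate depth, play tours a whole sink equilibrium within $\gamma^{-B}$ rounds with probability at least $\gamma^B$, for a constant $B$. There are three steps.

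First, play cannot remain mixed. On any face, some action falls to probability about $\gamma\log(1/\gamma)$ with a chance polynomial in $\gamma$ (Appendix~\ref{app:escape}). A general game offers no Lyapunov function for this, so we argue by volume. To first order, \eqref{eq:EXP3} is a linear reinforcement rule of Cross type \cite{BS97}, and we show that this rule preserves the measure $\prod_\beta dx_\beta/x_\beta$ \emph{exactly}. A small perturbation of it expands volume and must approach the boundary. We make the actual process follow the perturbed one, at a relative entropy cost of $O(\log(1/\gamma))$.

Second, a few well-timed draws give such an action a depth polynomial in $1/\gamma$, which removes it from play for a long time. Repeating the two steps leaves a pure profile.

Third, we arrange for a chosen better reply to return before all other removed actions. It then displaces the incumbent, because their log-odds ratio is essentially a submartingale. In this way, play can follow any path of the preference graph (Appendix~\ref{app:tour}).

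Failed attempts may leave actions at enormous depths. Appendix~\ref{app:main} shows that play recovers fast enough for far more than $\gamma^{-B}$ attempts to be made, so tours occur infinitely often. Condition (S2) makes departures from an attractor too unlikely to recur.
\end{proof}

The volume argument builds on the incompressibility of the replicator dynamics \cite{EA83}. Volume was used to rule out interior attractors in \cite{BS23} and to study discrete-time learning in \cite{CP19}. Steering one process toward another at a controlled change of measure is in the spirit of asymptotic coupling \cite{Hai02}.

\section{Discussion and concluding remarks}

Theorems~\ref{thm:trap} and~\ref{thm:main} separate algorithms that have the same mean dynamics, and even the same step-size. Exponential weights with and without explicit exploration both track \eqref{eq:RD}, yet only the second always finds a strategically stable set. The difference arises where probabilities are of the order of the step-size, a region that the mean dynamics do not resolve.

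The result has limits. First, the exponent $p_0$ given by the proof is very small, and the regret-optimal choice $\gamma_n\propto n^{-1/2}$ is not covered. We expect that the best exponent must decrease with the size of the game, but we have not proved this. We also obtain no useful bound on the time to convergence.

Second, Theorem~\ref{thm:main} concerns limit points and not frequencies. When a sink equilibrium is not a singleton, its profiles are approached infinitely often, but possibly for a vanishing fraction of the time.

Finally, some sink equilibria lie in no attractor of their own \cite{BP25}, and $\LL$ may then be larger than the span of the sink it contains. It is still contained in the chain component of that sink. We leave open whether this component is always a \emph{sink} chain component when the step-size is slow enough. A positive answer would match the proposal of \cite{PP19} exactly.

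\appendix
\numberwithin{equation}{section}

\section{Auxiliary results}\label{app:aux}

Except in Appendix~\ref{app:trap}, the positive constants $C,c$ and those in $O(\cdot)$ depend only on $K$ and $\lambda$. They may change from line to line. By (S1), $1-\rho_n\le1/(n+1)$.

\subsection{One round of the algorithm}

\begin{lemma}\label{lem:step}
Let $\gamma_n\le1/2$. Suppose that at round $n$ a player uses the strategy $x$, draws $\alpha$, and incurs the loss $\ell$. Put $\zeta=x_\alpha(1-e^{-\gamma_n\ell/x_\alpha})$ and $\theta=\zeta/(1-\zeta)$. Her next strategy $x'$ is obtained in two moves,
\begin{equation}\label{eq:moves}
x^+=x+\theta(x-e_\alpha),\qquad x'_\beta\propto(x^+_\beta)^{\rho_n}.
\end{equation}
Moreover, with $W,W^+,W'$ denoting the corresponding depths,
\begin{gather}
0\le\theta\le2\gamma_n,\qquad|\theta-\gamma_n\ell|\le2\gamma_n^2/x_\alpha,\qquad
\log(1+\theta)\ge\lambda\gamma_n/2\ \text{ if }x_\alpha\ge\gamma_n,\label{eq:theta}\\
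W^+_\beta=W_\beta-\log(1+\theta)+\one\{\beta=\alpha\}\,\gamma_n\ell/x_\alpha,\label{eq:Wplus}\\
\rho_nW^+_\beta\le W'_\beta\le\rho_nW^+_\beta+(1-\rho_n)\log K\le\max\{W^+_\beta,\log K\}.\label{eq:Wprime}
\end{gather}
\end{lemma}

\begin{proof}
Multiplying the weight of $\alpha$ by $e^{-\gamma_n\ell/x_\alpha}$ leaves total weight $1-\zeta=(1+\theta)^{-1}$. This gives \eqref{eq:moves} and \eqref{eq:Wplus}. Since $t-t^2/2\le1-e^{-t}\le t$, we have $\gamma_n\ell-\gamma_n^2/(2x_\alpha)\le\zeta\le\gamma_n\ell$, and $0\le\theta-\zeta\le2\gamma_n^2$. Also, $\zeta$ is increasing in $x_\alpha$, it is at least $\lambda\gamma_n/2$ at $x_\alpha=\gamma_n$, and $\log(1+\theta)\ge\zeta$. This proves \eqref{eq:theta}. Finally, \eqref{eq:Wprime} follows from $1\le\sum_\beta(x_\beta^+)^{\rho_n}\le K^{1-\rho_n}$.
\end{proof}

\begin{lemma}\label{lem:RM}
For large $n$, we have $X_{n+1}=X_n+\gamma_n[f(X_n)+U_n+b_n]$, where $U_n$ is a martingale difference, $\|U_n\|\le C$, and $\|b_n\|\le C[\gamma_n+(1-\rho_n)/\gamma_n]$.
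\end{lemma}

\begin{proof}
By \eqref{eq:Wprime}, $|x'_\beta-x^+_\beta|\le(1-\rho_n)(W_\beta^++\log K)e^{-\rho_nW_\beta^+}\le C(1-\rho_n)$. The first move in \eqref{eq:moves} has size $O(\gamma_n)$. Replacing $\theta$ by $\gamma_n\ell$ changes its conditional mean by at most $\sum_\alpha x_\alpha\cdot C\gamma_n^2/x_\alpha=O(\gamma_n^2)$. Lastly, $\sum_ax_a\ell_i(a)(x_i-e_{a_i})$ is the component of $f(x)$ for player $i$.
\end{proof}

\subsection{Results from probability theory}
We quote the following from Bena\"im \cite[Propositions~4.1 and~4.4, Remark~4.5, Corollary~5.4, Theorems~5.7 and~7.3]{Ben99}.

\begin{lemma}\label{lem:Benaim}
Let $X_{n+1}=X_n+\gamma_n[f(X_n)+U_n+b_n]$ be an adapted sequence in $\X$. Assume that $U_n$ is a uniformly bounded martingale difference, that $\|b_n\|$ is bounded by a deterministic null sequence, that $\sum_n\gamma_n=\infty$, and that $\gamma_n\log n\to0$. Then $\LL$ is almost surely internally chain transitive, and it is contained in every attractor that it meets. Suppose also that an attractor contains a point $x$ such that, for every neighborhood $\mathcal U$ of $x$ and every $m$, $\PP(X_n\in\mathcal U\text{ for some }n\ge m)>0$. Then this attractor contains $\LL$ with positive probability.
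\end{lemma}

The next lemma is the usual entropy inequality.

\begin{lemma}\label{lem:KL}
Let $\PP$ be the law of play over finitely many rounds. Under another law $\QQ$, which may use auxiliary randomness, let $a_t$ have conditional distribution $q_t$ given the entire past. If the event $\mathcal E$ is determined by the actions, then
\[
\QQ(\mathcal E)\log\frac1{\PP(\mathcal E)}\le\log2+\E_\QQ\sum\nolimits_t\KL(q_t\,\|\,X_t).
\]
\end{lemma}

\begin{proof}
The profile $X_t$ is a function of the past actions. By the chain rule and convexity, the relative entropy between the two laws of the action sequence is at most the expected sum on the right. Apply the data processing inequality to $\one_{\mathcal E}$.
\end{proof}

We also need the noise to be nondegenerate, although each loss depends on all the draws.

\begin{lemma}\label{lem:var}
Let $a_1,\dots,a_N$ be independent and finite-valued, let $\phi_i=\phi_i(a_i)$ be centered, and let $\ell_i(a)\in[\lambda,1]$. Then $F=\sum_i\ell_i(a)\phi_i$ satisfies $\Var F\ge c_0\sum_i\E\phi_i^2$, with $c_0=c_0(N,\lambda)>0$.
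\end{lemma}

\begin{proof}
Let $s^2=\max_i\E\phi_i^2>0$ be attained at $i=1$. After changing all signs if necessary, $\E(\phi_1)_+^2\ge s^2/2$. Put $\eps=\lambda/(6N)$ and $\pi=\eps^2/(1+\eps^2)$. By Cantelli's inequality, each of the events $\{\phi_j\ge-\eps s\}$ and $\{\phi_j\le\eps s\}$ has probability at least $\pi$.

Let $a'$ be an independent copy of $a$. Consider the event that $\phi_j(a_j)\ge-\eps s$ for all $j\ne1$ and $\phi_j(a'_j)\le\eps s$ for all $j$. It is independent of $a_1$ and has probability at least $\pi^{2N}$. On this event, $F(a)-F(a')\ge\lambda\phi_1-2N\eps s$ whenever $\phi_1\ge0$. Since $(y-t)_+^2\ge y^2/2-t^2$ for $y,t\ge0$,
\[
2\Var F=\E[F(a)-F(a')]^2\ge\pi^{2N}\bigl(\tfrac14-\tfrac19\bigr)\lambda^2s^2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:trap}}\label{app:trap}

Let $z_i=\log[x_i/(1-x_i)]$ be the score difference of player $i$. Its mean drift is $d_i/6$.

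\para{Part (a)}
The function $V(z)=z_3+\log(1+e^{-z_1})+\log(1+e^{z_2})$ is at least $z_3$. It has gradient $(x_1-1,x_2,1)$ and a bounded Hessian. A direct computation gives
\[
\langle\nabla V,d\rangle=-\tfrac12+2x_3(x_1+x_2-1).
\]
If $V\le-\log7$, then $x_3\le1/8$ and this is at most $-1/4$. Hence, as long as $V_n=V(z_n)\le-\log7$,
\[
V_{n+1}\le V_n-\gamma_n/24+\gamma_n\xi_n+C\gamma_n\bigl(n^{-p_b}+\gamma_nn^{2p_\sigma}\bigr),
\]
where $\xi_n$ is a martingale difference with $|\xi_n|\le Cn^{p_\sigma}$. By Hoeffding's lemma and Ville's inequality, with probability at least $1-\eps$,
\[
\sum_{k\le n}\gamma_k\xi_k\le\log(1/\eps)+C\sum_{k\le n}\gamma_k^2k^{2p_\sigma}\qquad\text{for all $n$.}
\]
Since $p_b>0$ and $p>2p_\sigma$, the deterministic error sums are $o(\sum_{k\le n}\gamma_k)$. So on this event, $V_{n+1}\le V_1+C_\eps-\sum_{k\le n}\gamma_k/48$ as long as $V_1,\dots,V_n\le-\log 7$, with $C_\eps$ independent of the initial scores. If $V_1<-\log7-C_\eps$, the bound holds for all $n$ by induction, and $z_3\to-\infty$.

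\para{Part (b)}
Let $V(x)=x_3-\frac12\log[16x_1(1-x_1)x_2(1-x_2)]$. This function is nonnegative and vanishes only at $x^*=(\frac12,\frac12,0)$. Along \eqref{eq:RD},
\[
6\dot V=x_3\bigl[(x_1+x_2-1)+(1-x_3)(x_1+x_2-\tfrac32)\bigr],
\]
which is nonpositive on $\{V\le\eps\}$ for some small $\eps\in(0,1)$. By Lemma~\ref{lem:RM}, $\E[V(X_{n+1})\mid\F_n]\le V(X_n)+C\gamma_n^2$ on this set for large $n$. Suppose that $V(X_m)\le\eps/4$ and $C\sum_{n\ge m}\gamma_n^2\le\eps/4$. The maximal inequality for nonnegative supermartingales shows that $V$ then stays at most $\eps$ forever with probability at least $1/2$, in which case $a^*\notin\LL$.

To reach such a state, let player 3 always draw action $1$, and let players 1 and 2 always draw their more probable action. Then $z_3\to-\infty$, and $|z_{i,n+1}|\le\max\{|z_{i,n}|-\lambda\gamma_n,2\gamma_n\}$ for $i=1,2$. Thus $X_n\to x^*$, and every finite part of this sequence has positive probability. \qed

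\section{Escape from mixed play}\label{app:escape}

\para{Conventions for Appendices \ref{app:escape} and \ref{app:tour}}
Let $B\ge1$ be a constant, which will be chosen in Proposition~\ref{prop:tour}. Fix a round $n$, put
\[
\gamma=\gamma_n,\qquad L=\log(1/\gamma),
\]
and assume that $n\ge\gamma^{-100B}$. All constructions take place in the rounds $n\le k\le n+\gamma^{-B}$ and involve only depths at most $\gamma^{-B}$; the choice of $B$ will ensure this. Probabilities are conditional on the history at the start of the construction in question. The constants $C,c$ do not depend on $B$, but $\gamma$ is assumed small in terms of $K$, $\lambda$ and $B$.

By (S1), we have $\gamma(1-\gamma^{10})\le\gamma_k\le\gamma$ and $1-\rho_k\le\gamma^{100B}$ in these rounds. So the second move in \eqref{eq:moves} changes a depth by at most $\gamma^{10}$, and Lemma~\ref{lem:step} gives the following rules.
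\begin{enumerate}[(D1)]
\item No depth decreases by more than $3\gamma$ in one round.
\item An action of probability at most $\sqrt\gamma$ that is not drawn does not gain depth. It loses at least $\lambda\gamma/3$ if its owner draws an action of probability at least $\gamma$.
\item An action that is drawn at probability $x$ gains depth at least $\lambda\gamma/(2x)-3\gamma$.
\item If $\eta\le\gamma^2$ and an action is drawn only at probabilities at least $\eta$, its depth never exceeds the larger of its initial value and $2\gamma/\eta$.
\end{enumerate}
An action is \emph{asleep} if its depth is at least $\gamma^{-3}$. By (D1), its probability then stays below $\exp(-\gamma^{-3}/2)$ for the next $\gamma^{-3}$ rounds.

\begin{proposition}\label{prop:escape}
There is $M=M(K,\lambda)\ge1$ such that the following holds with $\kappa=M\gamma L$. Let $\C=\prod_i\C_i$ contain more than one profile, and let every action outside $\bigcup_i\C_i$ be asleep. With probability at least $\gamma^C$, some action in $\bigcup_i\C_i$ has probability at most $\kappa$ within $\gamma^{-3}$ rounds, and until then only actions of probability above $\kappa$ are drawn.
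\end{proposition}

\begin{proof}
In this proof, $\beta$ ranges over $\bigcup_i\C_i$, the profile $a$ ranges over $\C$, and $K_i=|\C_i|$. Time $t$ is counted from the start. We may assume that initially $X_\beta>\kappa$ for all $\beta$. Let $Z_t\in\spn\C$ be obtained by restricting each player's strategy to $\C_i$ and normalizing, so that $X_\beta\le Z_\beta\le(1+\gamma^{10})X_\beta$. The constant $M$ is chosen in Step 4, and no constant before that depends on it.

\para{Step 1: a reference chain that must escape}
For $\xi$ in the relative interior of $\spn\C$, define $S(\xi)=\sum_\beta1/\xi_\beta$ and
\[
g_i(a)=\ell_i(a)(\xi_i-e_{a_i}),\qquad
\Phi_a(\xi)=\xi+\gamma g(a),\qquad
\Psi(\xi)_\beta=(1+K_i\gamma^2)\xi_\beta-\gamma^2\quad(\beta\in\C_i).
\]
Both maps are affine bijections of the affine hull of $\spn\C$. Let $\Omega=\{\xi:\xi_\beta\ge\kappa/4\text{ for all }\beta\}$. Until it leaves $\Omega$, the reference chain moves by
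\[
\xi_{t+1}=\Psi(\Phi_{\tilde a_t}(\xi_t)),\qquad\tilde a_t\text{ drawn from the product law }\xi_t .
\]
Use all but one action of each player as coordinates, and let $d\xi$ be Lebesgue measure in these coordinates. The initial point $\xi_0$ is obtained by adding an independent uniform variable in $[0,\gamma^2]$ to each coordinate of $Z_0$.

Let $\mu(d\xi)=\prod_\beta\xi_\beta^{-1}\,d\xi$ on the relative interior of $\spn\C$. The substitution $y=\Phi_a(\xi)$ has Jacobian $\prod_i(1+\gamma\ell_i(a))^{K_i-1}$, and $y_\beta=(1+\gamma\ell_i(a))\xi_\beta$ for $\beta\in\C_i\setminus\{a_i\}$. Hence $\xi_a\,\mu(d\xi)=y_a\,\mu(dy)$. The preimage of an interior point is interior, and $\sum_ay_a=1$. So, for every $h\ge0$ that vanishes outside the interior,
\begin{equation}\label{eq:invariance}
\int\sum\nolimits_a\xi_a\,h(\Phi_a(\xi))\,\mu(d\xi)=\int h\,d\mu .
\end{equation}

The map $\Psi$ expands $\mu$ by the factor $J=\prod_iJ_i$, where
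\[
J_i(y)=(1+K_i\gamma^2)^{K_i-1}\prod_{\beta\in\C_i}\frac{y_\beta}{\Psi(y)_\beta}.
\]
If $K_i=1$, then $J_i=1$. If $K_i\ge2$, then $S_i:=\sum_{\beta\in\C_i}1/y_\beta\ge K_i^2\ge2K_i$, and
\[
\log J_i\ge-K_i\gamma^2+\frac{\gamma^2S_i}{1+K_i\gamma^2}\ge\frac{\gamma^2S_i}4 .
\]
Some $K_i$ is at least $2$, and $S(\Phi_a(\xi))\ge S(\xi)/2$. Therefore $J(\Phi_a(\xi))\ge\exp(c_1\gamma^2S(\xi))$ on $\Omega$, with $c_1=1/(8K+8)$. Applying \eqref{eq:invariance} to $J\cdot(h\circ\Psi)$, we get, for $h\ge0$ vanishing outside $\Omega$,
\[
\int_\Omega e^{c_1\gamma^2S(\xi)}\sum\nolimits_a\xi_a\,h(\Psi(\Phi_a(\xi)))\,\mu(d\xi)\le\int h\,d\mu .
\]
The law of $\xi_0$ has $\mu$-density at most $\gamma^{-2K}$, and $\mu(\Omega)\le\gamma^{-K}$. Iterating the last inequality with $A_t=\sum_{s<t}\gamma^2S(\xi_s)$ gives
\[
\E\bigl[e^{c_1A_t};\ \xi_0,\dots,\xi_t\in\Omega\bigr]\le\gamma^{-3K}.
\]
Put $\bar A=(3K+3)L/c_1$. Since $A_t\ge\gamma^2t$, a union bound over $t\le\bar A/\gamma^2+1$ yields
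\begin{equation}\label{eq:reference}
\Pr\bigl(A_t\ge\bar A\text{ and }\xi_0,\dots,\xi_t\in\Omega\text{ for some }t\bigr)\le1/8 .
\end{equation}

\para{Step 2: a coupling}
Write
\[
w=Z-\xi,\qquad\phi_\beta=w_\beta/\xi_\beta,\qquad\|y\|_\xi^2=\sum\nolimits_\beta y_\beta^2/\xi_\beta,\qquad F(a)=\sum\nolimits_i\ell_i(a)\phi_{a_i}.
\]
We drop the subscript of the norm when it is the current $\xi$. In the associated inner product, $\langle w,g(a)\rangle=-F(a)$. Under the product law $\xi$, the variables $\phi_{a_i}$ are independent and centered, and their variances sum to $\|w\|^2$. By Lemma~\ref{lem:var},
\[
c_0\|w\|^2\le\Var_\xi F\le N\|w\|^2 .
\]
Put $G=7/c_0$, and fix $\eps\in(0,1/4)$ with $4NG\eps\le1/2$ and $(1-2\eps)^N\ge1/2$. Let $\tau$ be the first time at which one of the following holds:
\[
\text{(i) } X_\beta\le\kappa\text{ for some }\beta;\qquad
\text{(ii) } \|w\|^2\ge\eps^2\kappa;\qquad
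\text{(iii) } A_t\ge\bar A .
\]
Then $\tau\le\bar A/\gamma^2+1\le\gamma^{-3}$. Before $\tau$, we have $Z_\beta>\kappa$ and $|w_\beta|\le\eps\sqrt{\kappa\xi_\beta}$. It follows that $\xi_\beta\ge\kappa/2$ and $|\phi_\beta|\le2\eps$. In particular, $\xi_0,\dots,\xi_\tau\in\Omega$ and $A_\tau\le\bar A+1$.

Define a law $\QQ$ as follows. Before $\tau$, the actual profile $a_t$ is drawn from
\[
q_a=\xi_a\bigl[1+G\bigl(F(a)-\E_\xi F\bigr)\bigr]\in[\xi_a/2,\,2\xi_a],
\]
and it is maximally coupled with the reference profile $\tilde a_t\sim\xi_t$. From $\tau$ on, it is drawn from $X_t$. In all rounds, $X_t$ is updated by \eqref{eq:EXP3}. The reference chain keeps its own law, so \eqref{eq:reference} holds under $\QQ$.

\para{Step 3: the tracking estimate}
Fix a round before $\tau$, use primes for the next round, and let $\E$ denote the conditional expectation under $\QQ$. We claim that
\begin{equation}\label{eq:track}
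\E\|w'\|_{\xi'}^2\le(1-\gamma)\|w\|^2+C\gamma^3S,\qquad S=S(\xi).
\end{equation}
The restricted strategy $Z_i$ follows the rule of Lemma~\ref{lem:step}, with step-size $\gamma(1+O(\gamma^{10}))$. Thus
\[
Z_i'=Z_i+\gamma\ell_i(a)(Z_i-e_{a_i})+r_i,\qquad
|r_\beta|\le C\gamma^2\,\frac{Z_\beta+\one\{\beta=a_i\}}{Z_{a_i}}\quad(\beta\in\C_i).
\]
This gives $\|r\|^2\le C\gamma^4\sum_i\xi_{a_i}^{-3}$. Since $q\le2\xi$ and $\xi_\beta\ge\gamma$, we obtain $\E\|r\|\le C\gamma^2\sqrt S$ and $\E\|r\|^2\le C\gamma^3S$. Similarly, $\xi'=\xi+\gamma g(\tilde a)+\tilde r$ with $\|\tilde r\|\le K\gamma^2\sqrt S$. So $\delta=w'-w$ has components
\[
\delta_i=\gamma\ell_i(a)w_i+\gamma[g_i(a)-g_i(\tilde a)]+r_i-\tilde r_i .
\]
Because $\E_qF-\E_\xi F=G\Var_\xi F\ge7\|w\|^2$,
\begin{equation}\label{eq:first}
\E\langle w,\delta\rangle\le-6\gamma\|w\|^2+C\gamma^2\|w\|\sqrt S .
\end{equation}
Next, $\|g(a)\|^2\le\sum_i1/\xi_{a_i}$. By the maximal coupling,
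\begin{align*}
\E\|g(a)-g(\tilde a)\|^2
&\le2\sum_a|q_a-\xi_a|\sum_i\frac1{\xi_{a_i}}
=2G\sum_i\sum_{\beta\in\C_i}\E_\xi\bigl[\,|F-\E_\xi F|\bigm|a_i=\beta\,\bigr]\\
&\le2G\sum\nolimits_\beta\bigl(|\phi_\beta|+2N\|w\|\bigr)\le C\|w\|\sqrt S .
\end{align*}
Consequently,
\begin{equation}\label{eq:second}
\E\|\delta\|^2\le C\bigl(\gamma^2\|w\|^2+\gamma^2\|w\|\sqrt S+\gamma^3S\bigr).
\end{equation}

It remains to account for the change of norm. For $\beta\in\C_i$, we have $1/\xi'_\beta\le(1+\chi_\beta)/\xi_\beta$, where $\chi_\beta=2(\gamma\one\{\tilde a_i=\beta\}+\gamma^2)/\xi_\beta$ satisfies $\chi_\beta\le1$ and $\E\chi_\beta\le4\gamma$. Using $(w'_\beta)^2\le2w_\beta^2+2\delta_\beta^2$ in the terms that carry $\chi_\beta$, we find
\[
\E\|w'\|^2_{\xi'}\le(1+8\gamma)\|w\|^2+2\,\E\langle w,\delta\rangle+3\,\E\|\delta\|^2 .
\]
Insert \eqref{eq:first} and \eqref{eq:second}, and use $C\gamma^2\|w\|\sqrt S\le\gamma\|w\|^2+C^2\gamma^3S$. This proves \eqref{eq:track}.

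\para{Step 4: conclusion}
Sum \eqref{eq:track} up to $\tau$. Since $\|w_0\|^2\le\gamma$ and $A_\tau\le\bar A+1$,
\begin{equation}\label{eq:summed}
\E_\QQ\|w_\tau\|^2+\gamma\,\E_\QQ\sum\nolimits_{t<\tau}\|w_t\|^2\le C_2\gamma L,
\end{equation}
where $C_2$ does not depend on $M$. Choose $M\ge8C_2/\eps^2$. By Markov's inequality, (ii) holds at $\tau$ with $\QQ$-probability at most $1/8$. By \eqref{eq:reference}, the same is true of (iii). So the event of the proposition has $\QQ$-probability at least $3/4$.

Before $\tau$, we have $Z_a/\xi_a=\prod_i(1+\phi_{a_i})\ge1/2$. Bounding relative entropy by the $\chi^2$ divergence,
\[
\KL(q\,\|\,Z)\le2\,\E_\xi\Bigl[\frac{q_a}{\xi_a}-\frac{Z_a}{\xi_a}\Bigr]^2
\le4\Bigl[G^2\Var_\xi F+\prod\nolimits_i(1+\|w_i\|^2)-1\Bigr]\le C\|w\|^2 .
\]
Also, $\KL(q\,\|\,X)\le\KL(q\,\|\,Z)+N\gamma^{10}$. By \eqref{eq:summed}, the total expected relative entropy is $O(L)$. Lemma~\ref{lem:KL} completes the proof.
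\end{proof}

\section{Touring a sink equilibrium}\label{app:tour}

We keep the conventions of Appendix~\ref{app:escape} and the value $\kappa=M\gamma L$.

\subsection{Putting an action to sleep}

\begin{lemma}\label{lem:push}
Suppose that $X_\alpha\le\kappa$. With probability at least $\gamma^C$, we reach $X_\alpha\le\gamma/L^2$ within $\gamma^{-2}$ rounds, and only actions of probability at least $\gamma^2$ are drawn in the meantime.
\end{lemma}

\begin{proof}
Write $X_\alpha=s\gamma$ with $L^{-2}<s\le ML$. Run a block of $m=\lfloor\lambda/(40\gamma(1+s))\rfloor$ rounds, ending it early when $\alpha$ is drawn. Call the block \emph{good} if $\alpha$ is drawn and no action of probability below $\gamma^2$ is drawn. The probability of $\alpha$ does not decrease until it is drawn. So the block is good with probability at least
\[
1-(1-s\gamma)^m-K\gamma^2m\ge c\min\{s,1\}.
\]
In a good block, (D1) shows that $\log X_\alpha$ grows by at most $\lambda/(13(1+s))$ before the draw. The draw therefore occurs at probability at most $2s\gamma$. By (D3), the new value $s'$ satisfies
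\[
\log s'\le\log s+\frac\lambda{13(1+s)}-\frac\lambda{4s}+3\gamma\le\log s-\frac\lambda{8(1+s)} .
\]
Thus a good block lowers $s$ by at least $\lambda/32$ if $s\ge1$, and multiplies it by at most $e^{-\lambda/16}$ if $s<1$. We need $O(L)$ good blocks of the first kind and $O(\log L)$ of the second. They take $O(L/\gamma)$ rounds, and they occur in succession with probability at least $c^{O(L)}(cL^{-2})^{O(\log L)}\ge\gamma^C$.
\end{proof}

\begin{lemma}\label{lem:wait}
Let $D\ge1/\gamma$, $W_\alpha\le D$ and $0<\eta\le\gamma^2/D$. Let $x$ be the current probability of $\alpha$. With probability at least $\eta/2$, the next draw of $\alpha$ occurs within $O(D/\gamma)$ rounds, at a probability in $[\eta,\max\{2\eta,x\}]$, and all other draws up to and including that round are of actions of probability at least $\gamma^2/D$.
\end{lemma}

\begin{proof}
Let $T=\lceil7D/(\lambda\gamma)\rceil$. The chance that an action of probability below $\gamma^2/D$ is drawn in $T$ rounds is $O(\gamma)$. By Markov's inequality, so is the chance that the owner of $\alpha$ draws actions of probability below $\gamma$ in more than $T/2$ of these rounds. Outside these two events, $\alpha$ is not drawn while its probability is below $\eta$. By (D2), it then reaches probability at least $\eta$ within $T$ rounds. At the first such time, its probability is at most $\max\{2\eta,x\}$ by (D1). In that round, $\alpha$ is drawn with probability at least $\eta$. Independently, the other players all draw actions of probability at least $\gamma^2/D$, with probability $1-O(\gamma)$.
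\end{proof}

\begin{lemma}\label{lem:sleep}
Let $D\ge\gamma^{-2}$, $W_\alpha\le D$, $X_\alpha\le\kappa$ and $\gamma^B\le\eta\le\gamma^4/D$. With probability at least $\gamma^C\eta^2$, within $D\gamma^{-3}$ rounds the depth of $\alpha$ lies in $[\lambda\gamma/(5\eta),\,2\gamma/\eta]$, and all other actions drawn in the meantime have probability at least $\gamma^4/D$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:push}. By (D4), we still have $W_\alpha\le D$. Next, apply Lemma~\ref{lem:wait} with threshold $\gamma^2/D$. Then $\alpha$ is drawn at a probability in $[\gamma^2/D,\gamma/L^2]$. By (D3) and (D4), its depth is now between $\lambda L^2/3\ge\log(1/\eta)$ and $2D/\gamma$. Finally, apply Lemma~\ref{lem:wait} with depth bound $2D/\gamma$ and threshold $\eta$. This time $\alpha$ is drawn at a probability in $[\eta,2\eta]$, and (D3) and (D4) give the stated range. Multiplying the three probabilities and adding the three durations proves the lemma.
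\end{proof}

\subsection{Reaching a pure profile and following an arc}
We say that play is \emph{locked at $a$ with bound $D$} if every action not used in $a$ has depth in $[\gamma^{-3},D]$. Put
\[
\eta_*=\gamma^{4K+10},\qquad D_*=1/\eta_* .
\]

\begin{lemma}\label{lem:lock}
Suppose that all depths are at most $\gamma^{-2}$. With probability at least $\gamma^C$, play is locked at some profile with bound $D_*$ within $\gamma^{-4K-6}$ rounds.
\end{lemma}

\begin{proof}
We remove actions one at a time. Suppose that $j<K$ actions have been removed and are asleep, and that the others have depth at most $D_j=\gamma^{-2-4j}$. Let $\C$ be the product of the remaining action sets. If $\C$ is not a single profile, Proposition~\ref{prop:escape} produces a remaining action $\alpha$ with $X_\alpha\le\kappa$. Its owner necessarily has another remaining action. Remove $\alpha$ by Lemma~\ref{lem:sleep}, with $D=D_j$ and $\eta=\eta_*$. By (D4), the remaining actions then have depth at most $2D_j\gamma^{-3}\le D_{j+1}$.

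There are fewer than $K$ such steps. Each succeeds with probability at least $\gamma^C$, and together they take at most $\gamma^{-4K-6}$ rounds. A removed action starts at a depth between $\lambda\gamma^{-4K-9}/5$ and $D_*$. By (D1) it stays asleep throughout, so it is not drawn again.
\end{proof}

\begin{lemma}\label{lem:arc}
Suppose that play is locked at $a$ with bound $D\ge D_*$, and let $a\to(\beta;a_{-i})$ be an arc of the preference graph. With probability at least $D^{-C}$, play is locked at $(\beta;a_{-i})$ with bound $D\gamma^{-6}$ within $D\gamma^{-4}$ rounds.
\end{lemma}

\begin{proof}
Write $\alpha=a_i$, and call the actions not used in $a$ \emph{outside} actions.

\para{Step 1: making $\beta$ return first}
Give $\beta$ the threshold $\gamma^3/D$, and give every other outside action the threshold $\gamma^6/D$. An outside action is \emph{due} if its probability has reached its threshold and it has not yet been drawn. We prescribe the following sequence of play. In each round, a player draws one of her due actions if she has any, and otherwise her action in $a$. The sequence stops as soon as $X_\beta\ge\kappa$.

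By (D2), all outside actions become due within $O(D/\gamma)$ rounds. Each is drawn within $K$ further rounds, at a probability between its threshold and twice its threshold. After these draws, (D3) and (D4) place the depth of $\beta$ in $[\lambda D\gamma^{-2}/5,\,2D\gamma^{-2}]$, and the other outside depths in $[\lambda D\gamma^{-5}/5,\,2D\gamma^{-5}]$. By (D1) and (D2), the sequence stops after a number of rounds of exact order $D\gamma^{-3}$, with $X_\beta\in[\kappa,2\kappa]$. By (D1), the other outside actions stay asleep for the entire $D\gamma^{-4}$ rounds of the lemma, once they have been drawn.

The draws of due actions contribute a factor at least $(\gamma^6/D)^K$ to the probability of this sequence. The remaining draws contribute at least $\exp(-2\Sigma)$, where $\Sigma$ is the sum of the probabilities of all outside actions over all rounds. Before and after its one draw, the probability of an outside action is nondecreasing and at most $2\kappa$. It grows by a factor at least $e^{\lambda\gamma/3}$ in all but $K$ rounds. Hence $\Sigma=O(\kappa/\gamma)=O(L)$, and the sequence has probability at least $D^{-C}$.

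\para{Step 2: $\beta$ displaces $\alpha$}
Now let play evolve freely. Put $h=\log(1/\kappa)$ and $R=\log(X_\beta/X_\alpha)$, so that initially $R\in[-h,-h+2]$. Let $\tau$ be the first time at which $R\notin(-h-1,h)$, a sleeping action has been drawn, or $\gamma^{-3}$ rounds have passed. Before $\tau$, both $X_\alpha$ and $X_\beta$ are at least $\kappa/4$, and
\[
R_{k+1}=\rho_k\bigl(R_k+\gamma_k\hat\ell_{\alpha,k}-\gamma_k\hat\ell_{\beta,k}\bigr).
\]
The increments of $R$ are at most $1$ in absolute value, and their conditional second moments are at least $\lambda^2\gamma^2/8$. The estimates $\hat\ell$ are unbiased, the opponents play $a_{-i}$ up to exponentially small probability, and $\ell_i(\beta;a_{-i})\le\ell_i(a)$. So the conditional means of the increments are at least $-\gamma^9$.

Let $V=R+h+2$, which stays in $[0,2h+3]$ up to $\tau$. The conditional mean increments of $V^2$ are at least $c\gamma^2$. Hence $\E\tau=O(h^2/\gamma^2)$, and the time limit is reached with probability $O(\gamma h^2)$. A sleeping action is drawn with exponentially small probability. Moreover, $\E V_\tau\ge2-\gamma^6$, while $V_\tau\le1$ upon exit at the lower end. Therefore $R$ exits at the upper end, with no sleeping action drawn, with probability at least
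\[
\frac{1-\gamma^6}{2h+3}-O(\gamma h^2)\ge\gamma .
\]
In that case $\kappa/4\le X_\alpha\le\kappa$.

\para{Step 3: putting $\alpha$ to sleep}
Apply Lemma~\ref{lem:sleep} to $\alpha$, with depth bound $\gamma^{-2}$ and $\eta=\eta_*$. This takes at most $\gamma^{-5}$ rounds and draws no other sleeping action. Play is then locked at $(\beta;a_{-i})$ with bound $2D\gamma^{-5}\le D\gamma^{-6}$. The three steps take at most $D\gamma^{-4}$ rounds, and they succeed with probability at least $D^{-C}$.
\end{proof}

\begin{proposition}\label{prop:tour}
There is $B=B(K,\lambda)$ with the following property. Let $\gamma=\gamma_n$ be small, let $n\ge\gamma^{-100B}$, and suppose that all depths at round $n$ are at most $\gamma^{-2}$. With conditional probability at least $\gamma^B$, the next $\gamma^{-B}$ rounds contain a \emph{tour}: there is a sink equilibrium such that play comes within distance $\gamma$ of each of its profiles.
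\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:lock} to lock play at some profile. From there, a walk of length at most $2|\A|^2\le2\cdot4^K$ in the preference graph reaches a sink equilibrium and visits all its profiles. Follow this walk by Lemma~\ref{lem:arc}. All depth bounds are at most $D_*\gamma^{-12\cdot4^K}$. So the depths, the total duration, and the inverse of the success probability are all bounded by a power of $1/\gamma$, whose exponent depends only on $K$ and $\lambda$. Take $B$ to be this exponent, which also justifies the standing conventions. Finally, play that is locked at a profile is within distance $2K\exp(-\gamma^{-3})\le\gamma$ of it.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and its corollaries}\label{app:main}

Set $p_0=1/(100B)$, with $B$ as in Proposition~\ref{prop:tour}. Write $D_n=\max_\beta W_{\beta,n}$, and call round $n$ \emph{shallow} if $D_n\le\gamma_n^{-2}$. By (S3), Proposition~\ref{prop:tour} applies at every late shallow round. We first show that shallow rounds recur quickly.

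\begin{lemma}\label{lem:return}
For large $n$, the first shallow round $\sigma\ge n$ is almost surely finite, and
\[
\E\Bigl[\Bigl(\sum\nolimits_{n\le k<\sigma}\gamma_k\Bigr)^{1/2}\Bigm|\F_n\Bigr]\le C\sqrt{D_n}.
\]
\end{lemma}

\begin{proof}
Suppose that $D=D_n>\gamma_n^{-2}$. Consider the \emph{stage} that ends at the first round $n'$ with $\sum_{n\le k<n'}\gamma_k\ge4D/\lambda$. This sum is at most $5D/\lambda$. By (S2), $D\ge\log^2n$, and by (S3), $\sqrt{n'}\le\sqrt n+5D/\lambda$. For large $n$, it follows that $\log(1/\gamma_k)\le\log n'\le D/8$ throughout the stage. We claim that
\begin{equation}\label{eq:contract}
\E\bigl[\sqrt{D_{n'}}\bigm|\F_n\bigr]\le\tfrac34\sqrt D .
\end{equation}

For $h\ge D/4$, an \emph{$h$-draw} is a draw, at some round $k$ of the stage, of an action of probability below $\gamma_k/h$. To bound its probability, fix an action and put $s_k=X_{\beta,k}/\gamma_k$ and $g_k=\min\{s_k,2/h\}$. By \eqref{eq:Wprime} and (S1), $g_{k+1}\ge\min\{x^+_\beta/\gamma_k,\,2/h\}$. There are two cases.
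\begin{itemize}
\item If $\beta$ is not drawn, then $g_{k+1}\ge g_k+\theta s_k\one\{s_k<1/h\}$. When $s_k<1$, the owner draws another action of probability at least $\gamma_k$ with probability at least $1/2$, and then $\theta\ge\lambda\gamma_k/2$.
\item If $\beta$ is drawn, then $x^+_\beta/\gamma_k\ge s_ke^{-1/s_k}$, which is at least $2/h$ when $s_k\ge2/\log h$. So $g$ can decrease only if $s_k<2/\log h$, and then by at most $2/h$.
\end{itemize}
Together, these give
\[
\E[g_{k+1}-g_k\mid\F_k]\ge\frac\lambda4X_{\beta,k}\one\{s_k<1/h\}-\frac{4\gamma_k}{h\log h}.
\]
Sum over the stage and over all actions, using $0\le g_k\le2/h$. We obtain
\begin{equation}\label{eq:hdraw}
\PP(\text{some $h$-draw}\mid\F_n)\le\frac Ch\Bigl(1+\frac D{\log h}\Bigr)\le\frac{CD}{h\log D}.
\end{equation}

Suppose that there is no $h$-draw. By \eqref{eq:Wplus} and \eqref{eq:Wprime}, every action drawn during the stage ends it at depth at most $h+\log h+D/8\le2h$. An action that is never drawn ends at depth at most $D$.

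By Markov's inequality, with probability at least $1-2K\gamma_n$, the rounds in which some action of probability below $\gamma_k$ is drawn carry at most half of $\sum_{n\le k<n'}\gamma_k$. In that case, \eqref{eq:theta} shows that every undrawn action ends at depth at most $\log K$. Taking $h=D/4$ and $h=tD/2$ in \eqref{eq:hdraw}, we get
\[
\PP(D_{n'}>D/2\mid\F_n)\le2K\gamma_n+\frac C{\log D},\qquad
\PP(D_{n'}>tD\mid\F_n)\le\frac C{t\log D}\quad(t\ge1).
\]
Hence $\E[\sqrt{D_{n'}/D}\mid\F_n]\le2^{-1/2}+2K\gamma_n+C/\log D$, which proves \eqref{eq:contract} for large $n$.

Run consecutive stages until one of them ends at a shallow round. Let $D^{(j)}$ be the maximal depth at the start of stage $j\ge0$, with $D^{(j)}=0$ if that stage is not run. By \eqref{eq:contract}, $\E[\sqrt{D^{(j)}}\mid\F_n]\le(3/4)^j\sqrt{D_n}$. Also, $\sum_{n\le k<\sigma}\gamma_k\le(5/\lambda)\sum_jD^{(j)}$. The bound follows by subadditivity of the square root. Since $\sum_k\gamma_k=\infty$, it implies that $\sigma$ is finite.
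\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part (a).}
Condition on a shallow round $n$, and let $m=\lceil n^{1/50}\rceil$. Put $t_1=n$, and let $t_{j+1}$ be the first shallow round at or after $t_j+m$. If $t_j\le2n$, then (S3) gives $\gamma_{t_j}^{-B}\le(2n)^{1/100}\le m$. By Proposition~\ref{prop:tour}, the $m$ rounds after $t_j$ then contain a tour with conditional probability at least $(2n)^{-1/100}$. So the probability that $t_m\le2n$ and that all $m$ attempts fail is at most
\[
\bigl(1-(2n)^{-1/100}\bigr)^m\longrightarrow0 .
\]

We next bound the probability that $t_m>2n$. Suppose that $t_j\le2n$. Except with probability $Kmn^{-1/4}$, no action of probability below $n^{-1/4}$ is drawn in the next $m$ rounds. In that case $D_{t_j+m}\le n^{1/3}$, by Lemma~\ref{lem:step}. Lemma~\ref{lem:return} and Markov's inequality then give
\[
\sum\nolimits_{t_j+m\le k<t_{j+1}}\gamma_k\le n^{2/3},
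\]
except with probability $O(n^{-1/6})$. By (S3), this inequality implies $t_{j+1}-t_j\le2n^{3/4}$. Since $2mn^{3/4}\le n$, a union bound shows that $t_m>2n$ has probability $O(mn^{-1/6})\to0$.

Thus a tour follows a shallow round $n$ with conditional probability at least $1-\eps_n$, for a deterministic sequence $\eps_n\to0$. By Lemma~\ref{lem:return}, shallow rounds occur at arbitrarily late times. So, with probability $1$, tours occur at arbitrarily late times too. There are finitely many sink equilibria, so one of them is toured infinitely often. Since $\gamma_n\to0$, all its profiles belong to $\LL$.

\emph{Part (b).}
By (S1)--(S3), the bound on $b_n$ in Lemma~\ref{lem:RM} tends to zero. Lemma~\ref{lem:Benaim} therefore applies.

\emph{Part (c).}
Every attractor contains a pure profile $a$. Let each player who has more than one action draw her actions other than $a_i$ in cyclic order. Each such action then receives an estimated loss of at least $\lambda$ at least once in every $K$ rounds, while $a_i$ receives none. Since $\sum_n\gamma_n=\infty$ and $n\gamma_n\to\infty$, both forms of \eqref{eq:EXP3} give $X_n\to a$. Every finite part of this sequence has positive probability, so the last assertion of Lemma~\ref{lem:Benaim} applies.
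\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:club}--\ref{cor:large}]
By part (a) of the theorem, $\LL$ contains a sink equilibrium $\HH$. The set $\spn\overline\HH$ is an attractor that meets $\LL$, so it contains $\LL$ by part (b). The same argument applies to $\spn\HH$ when this set is an attractor. In that case, part (c) gives $\LL\subseteq\spn\HH$ with positive probability, and $\HH$ is the only sink equilibrium in its own span. This proves Corollary~\ref{cor:club}.

If $\HH$ is a singleton, it is a strict equilibrium and $\LL=\HH$. Otherwise $\LL$ contains two distinct points. This proves Corollary~\ref{cor:nash}.

Finally, Johnston et al.~\cite[Theorem~1]{JSST23} show that, in a fraction at least $1-e^{-cN}$ of the games in Corollary~\ref{cor:large}, every non-equilibrium profile has a best-response path to every pure equilibrium. These games are weakly acyclic. The step-size satisfies (S3) for every $p_0$, so Corollary~\ref{cor:nash} applies to each of them.
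\end{proof}

\end{document}
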